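\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\hE}{\hat{\mathcal E}}
\newcommand{\bP}{\bar\Phi}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Stability of the spinor flow at critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spinor flow converges exponentially to a Ricci flat metric with a parallel spinor whenever it starts $C^0$-close to such a pair, with no assumption on Killing fields. Among uniformly equivalent metrics, closeness in $\BMO$ or in $W^{1,n}$ is enough, while closeness in $W^{1,p}$ with $p<n$ is not. A volume constrained critical point is stable in the same sense if and only if it is a local minimizer. As an application, Killing spinors on round spheres are stable in every dimension $n\geq 3$.
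\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a closed connected spin manifold of dimension $n\geq3$. Write $\mc N$ for the set of smooth pairs $\Phi=(g,\varphi)$, where $g$ is a metric and $\varphi\in\Gamma(\Sigma_gM)$ has length one. The spinorial energy
$$\mc E(g,\varphi)=\frac12\int_M|\nabla^g\varphi|^2\vol_g$$
was introduced by Ammann, Weiß and Witt \cite{AWW}. Its critical points are the pairs with $\nabla^g\varphi=0$, and its negative gradient flow $\partial_t\Phi_t=Q(\Phi_t)$ is the spinor flow. Schiemanowski \cite{S} (see also \cite{Sthesis}) proved that the flow converges if it starts close to a critical point $\bP=(\bar g,\bar\varphi)$ in $H^k$, $k>\frac n2+5$, provided $\bar g$ has no Killing fields. We remove the hypothesis on Killing fields and lower the regularity to the scale invariant threshold. For $\Lambda>1$ and $\epsilon>0$ put
$$\mc U(\Lambda,\epsilon)=\{(g,\varphi)\in\mc N:\ \Lambda^{-1}\bar g\leq g\leq\Lambda\bar g,\ \ \|(g,\varphi)-\bP\|_{\BMO}<\epsilon\}.$$
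The norm is defined in section \ref{s:setup}. It is dominated by the $C^0$ norm and by the $W^{1,n}$ norm. In particular $\mc U(\Lambda,\epsilon)$ contains a $C^0$ neighborhood of $\bP$.

\begin{thm}\label{A}
Let $\bP$ be any critical point of $\mc E$. For every $\Lambda>1$ there is $\epsilon>0$ such that the spinor flow starting in $\mc U(\Lambda,\epsilon)$ exists for all time and converges to a critical point, exponentially in every $C^k$ norm.
\end{thm}

Here and below it is the flow itself that converges, without correction by diffeomorphisms. The energy is unbounded on $\mc U(\Lambda,\epsilon)$. The exponent $n$ in $W^{1,n}$ cannot be lowered, even if the initial metric is not perturbed.

\begin{thm}\label{B}
Let $n\geq3$ and let $\bar\varphi$ be a parallel unit spinor on the flat torus $(\R^n/\Z^n,\bar g)$. There are smooth unit spinors $\varphi_j$, with $\varphi_j\to\bar\varphi$ in $W^{1,p}$ for all $p<n$, such that none of the spinor flows starting at $(\bar g,\varphi_j)$ converges smoothly to a critical point.
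\end{thm}

Next let $V(\Phi)$ be the volume of $g$ and put $\hE=V^{-(n-2)/n}\mc E$. This functional is scale invariant. Its critical points are the \emph{volume constrained critical points}, and its local minimizers in the $C^\infty$ topology are the \emph{volume constrained minimizers}. We call a critical point of $\hE$ \emph{integrable} if every element of the kernel of the Hessian is the initial velocity of a smooth curve of critical points. This is the Morse--Bott condition.

\begin{thm}\label{C}
For a volume constrained critical point $\bP$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\bP$ is a volume constrained minimizer.
\item[(b)] For every $\Lambda>1$ and every $C^\infty$ neighborhood $\mc V$ of $\bP$ there is $\epsilon>0$ with the following property. The volume normalized spinor flow starting in $\mc U(\Lambda,\epsilon)$ exists for all time and converges smoothly to a volume constrained critical point, which lies in $\mc V$ up to a spin diffeomorphism.
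\end{enumerate}
In this case, for small $\epsilon$, the limit is a volume constrained minimizer with the same value of $\hE$ as $\bP$. There is $\gamma>0$ such that the speed of convergence is $O(t^{-\gamma})$ in every $C^k$ norm. If $\bP$ is integrable, the speed is exponential.
\end{thm}

In \cite{S} convergence near a minimizer is obtained for data close in $H^k$ under two further assumptions: $\bar g$ has no Killing fields, and either the critical set is a manifold (used there in the Morse--Bott sense) or the Łojasiewicz exponent is sufficiently good. The first assumption excludes the basic examples of volume constrained critical points, the Killing spinors on round spheres. We show that these are minimizers.

\begin{thm}\label{D}
Let $\bP=(\bar g,\bar\varphi)\in\mc N$ satisfy $\nabla_X\bar\varphi=\nu X\cdot\bar\varphi$ with $\nu=\pm\frac12$. Suppose that the Einstein operator $\Delta_E=\nabla^*\nabla-2\mathring R$ has no eigenvalue in $[0,n]$ on trace free, divergence free symmetric $2$-tensors. Then $\bP$ is an integrable volume constrained minimizer. For small $\epsilon$ the normalized flow starting in $\mc U(\Lambda,\epsilon)$ converges exponentially to an Einstein metric with a twistor spinor of length one.

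The hypothesis holds on the round sphere $S^n$ for all $n\geq3$. There the limit metric is round, and for $n=3$ the limit spinor is a Killing spinor.
\end{thm}

The stability of the Killing spinors on $S^3$ was left open by Wittmann \cite{Wit}, who proved it within a family of Berger metrics. Other homogeneous cases are treated in \cite{FSW}.

The proof of stability has two parts. The first is a smoothing estimate for quasilinear parabolic systems whose initial data have small mean oscillation. The second is a Łojasiewicz--Simon argument, as in \cite{S}, but carried out on the ungauged flow. By the Bianchi identity the gradient solves a strictly parabolic linear equation along that flow. Thus the mapping flow estimate of \cite{S}, which requires the absence of Killing fields, is not needed. We do not know whether the bound $\Lambda$ can be dropped for $W^{1,n}$ or $\BMO$ perturbations. For $C^0$ perturbations it is automatic.

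Stability for the related flow of $G_2$-structures is due to Weiß and Witt \cite{WW}. The Łojasiewicz method goes back to Simon \cite{LSimon}; for the Ricci flow see \cite{HM,Kr}. The use of a Bianchi identity to restore parabolicity is Hamilton's \cite{Ham}. Perturbations small in $C^0$ were treated for the Ricci flow in \cite{MSimon,KL}, and recently for the Laplacian flow of closed $G_2$-structures by C.~Li and Y.~Li \cite{LL}. Small $\BMO$ data were treated for the harmonic map flow, which is semilinear, in \cite{CYWang,KL2}. Like these last works, we use the Carleson type norm of Koch and Tataru \cite{KT}.

\section{The universal spinor bundle and the normalized flow}\label{s:setup}
We follow the conventions of \cite{AWW,S}. The real inner product on spinors is $\langle\cdot,\cdot\rangle$, and $(e_i)$ is a local orthonormal frame. We identify vectors with $1$-forms and symmetric $2$-tensors with endomorphisms.

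The Bourguignon--Gauduchon connection gives isometries $\hat B^g_{\bar g}:\Sigma_gM\to\Sigma_{\bar g}M$. It also identifies variations of $(g,\varphi)$ with pairs $(h,\psi)\in\Gamma(\odot^2T^*M\oplus\Sigma_gM)$, where $\psi\perp\varphi$ pointwise for variations in $\mc N$. Gradients refer to the $L^2$ product of such pairs. Under the variation $(h,\psi)$, Clifford multiplication by a fixed vector $X$ changes by $\frac12h(X)\cdot$, and $\nabla_X\varphi$ changes by
\begin{equation}\label{var}
\nabla_X\psi+\frac14\sum_i\big(e_i\wedge(\nabla_{e_i}h)(X)\big)\cdot\varphi,
\end{equation}
see \cite[Section 4]{AWW}. By \cite[Theorem B]{AWW} the spinor flow has a unique maximal smooth solution for every initial value in $\mc N$.

Fix $\bP\in\mc N$. We represent $\Phi=(g,\varphi)$ by the section
$$u=(g-\bar g,\ \hat B^g_{\bar g}\varphi-\bar\varphi)\quad\text{of}\quad E=\odot^2T^*M\oplus\Sigma_{\bar g}M,$$
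and $\|\Phi-\bP\|$ means $\|u\|$, for any norm defined by $\bar g$. A variation $\dot u$ corresponds to the pair $J(u)\dot u$, where $J(u)$ is a linear isomorphism depending pointwise on $u$. We embed $E$ isometrically in a trivial bundle $M\times\R^N$ and set
$$\|u\|_{\BMO}=\|u\|_{L^2}+\sup_B\Big(\frac1{|B|}\int_B|u-u_B|^2\Big)^{1/2}.$$
Here $B$ runs over the balls of $\bar g$, and $u_B$ is the mean of $u$ over $B$. The Poincaré and Sobolev inequalities give $\|u\|_{\BMO}\leq C\|u\|_{W^{1,n}}$. Norms written as $C^k(\Phi)$ or $H^k(\Phi)$ are formed with the metric and connection of $\Phi$.

We write $c\Phi$ for the pair obtained by replacing $g$ with $cg$. From $\mc E(c\Phi)=c^{(n-2)/2}\mc E(\Phi)$ we get
$$\grad\hE=-V^{-(n-2)/n}\mathring Q,\qquad\mathring Q(\Phi)=Q(\Phi)+\mu(\Phi)(g,0),\qquad\mu=\frac{(n-2)\mc E}{2nV}.$$
The \emph{volume normalized flow} is $\partial_t\Phi_t=\mathring Q(\Phi_t)$. Under scaling by $c$ the metric component of $Q$ is unchanged and the spinor component is divided by $c$. This has the following consequence. If $\Phi_s$ solves $\partial_s\Phi=Q(\Phi)+m(s)(g,0)$ and $c(s)>0$, then
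\begin{equation}\label{rescale}
c(s)\Phi_s,\quad\text{parametrized by }t=\int_0^sc,
\end{equation}
solves an equation of the same form, with $m$ replaced by $m/c+c'/c^2$. A solution of such an equation is a normalized flow exactly when its volume is constant.

\section{Diffeomorphism invariance, a gauge and a slice}\label{s:gauge}
In sections \ref{s:gauge} to \ref{s:conv}, $\bP$ is a volume constrained critical point. Spin diffeomorphisms $F$ preserve $\mc E$ and $\hE$ and commute with both flows. Their infinitesimal action is
$$\lambda^*_\Phi X=\big(\mc L_Xg,\ \nabla_X\varphi-\tfrac14dX\cdot\varphi\big).$$
Its formal adjoint $\lambda_\Phi$ therefore satisfies the Bianchi identity $\lambda_\Phi\mathring Q(\Phi)=0$. The principal symbols of \eqref{var} and of $\lambda_\Phi^*$ are
\begin{align*}
\kappa(\xi)(h,\psi)&=\big(X\mapsto\xi(X)\psi+\tfrac14(\xi\wedge h(X))\cdot\varphi\big),\\
\ell(\xi)X&=\big(\xi\otimes X+X\otimes\xi,\ -\tfrac14(\xi\wedge X)\cdot\varphi\big).
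\end{align*}
The following is the ellipticity found in \cite{AWW}. We need it also when $|\varphi|\neq1$.

\begin{lemma}\label{symbol}
If $\xi\neq0$ and $\varphi\neq0$, then $\kappa(\xi)^*\kappa(\xi)+\ell(\xi)\ell(\xi)^*$ is positive definite.
\end{lemma}
\begin{proof}
Suppose $\kappa(\xi)(h,\psi)=0$. A nonzero decomposable $2$-form acts invertibly on spinors, so $\xi\wedge h(X)=0$ for $X\perp\xi$. Hence $h=\xi\otimes Y+Y\otimes\xi$ for some $Y$. Taking $X=\xi$ gives $(h,\psi)=\ell(\xi)Y$. So $\ker\kappa(\xi)\cap\ker\ell(\xi)^*=0$.
\end{proof}

Let $\Omega\subset E$ be the open set on which $g>0$ and $\varphi\neq0$. We extend $Q$ to sections of $\Omega$ by $Q=-\grad\mc E+(0,|\nabla\varphi|^2\varphi)$, where the gradient is taken without the constraint $|\varphi|=1$. Its spinor component is $-\nabla^*\nabla\varphi+|\nabla\varphi|^2\varphi$. Let $\bar\nabla$ be the connection of $\bar g$, and define
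$$X(u)=\sum_i\ell(e_i)^*J(u)\bar\nabla_{e_i}u,$$
with $\ell$ and $(e_i)$ those of $\Phi$. Our gauged flow is
\begin{equation}\label{gauged}
\partial_s\Phi=Q(\Phi)+\mu(\bP)(g,0)+\lambda_\Phi^*X(u).
\end{equation}
It is a local equation, and $\bP$ is a stationary solution. The spinor $\nabla^g\varphi$ is an affine function of $\bar\nabla u$, with linear part given by $\kappa$ and $J$. Hence \eqref{gauged} has the form
\begin{equation}\label{system}
\partial_su=\bar\nabla_i\big(A^{ij}(x,u)\bar\nabla_ju\big)+B(x,u,\bar\nabla u),
\end{equation}
with $A^{ij}\xi_i\xi_j=J^{-1}\big(\kappa(\xi)^*\kappa(\xi)+\ell(\xi)\ell(\xi)^*\big)J$. By lemma \ref{symbol} the coefficients have the following properties.
\begin{enumerate}
\item[(P1)] $A$ is smooth on $\Omega$. There is an inner product $G(x,u)$ on the fibres, smooth on $\Omega$, with $G(A^{ij}\xi_i\xi_jw,w)>0$ for all $\xi\neq0$, $w\neq0$.
\item[(P2)] $B(x,u,p)$ is a polynomial of degree at most two in $p$, with coefficients smooth on $\Omega$, and $B(x,0,0)=0$.
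\end{enumerate}
Along \eqref{gauged} the function $w=|\varphi|^2-1$ satisfies $\partial_sw=\dv\grad w+X(w)+2|\nabla\varphi|^2w$. So solutions starting in $\mc N$ stay in $\mc N$.

Pulling a solution back by the flow of $-X$ removes the last term of \eqref{gauged}, and \eqref{rescale} then yields the spinor flow or the normalized flow. The same construction works near any smooth solution. It shows that both flows depend continuously on the initial value in $C^\infty$ on compact time intervals.

We also need a slice. Put $\bar\lambda=\lambda_{\bP}$ and $E_0=\odot^2T^*M\oplus\bar\varphi^\perp$. We parametrize $\mc N$ near $\bP$ by
$$\Theta(h,\psi)=\Big(\bar g+h,\ \hat B^{\bar g}_{\bar g+h}\frac{\bar\varphi+\psi}{|\bar\varphi+\psi|}\Big),\qquad(h,\psi)\in\Gamma(E_0).$$
Fix $\alpha\in(0,1)$. As in Ebin's slice theorem \cite{Ebin}, Killing fields cause no difficulty.

\begin{lemma}\label{slice}
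There is a $C^1$ map $S$ from a $C^5$ neighborhood of $\bP$ to $C^{2,\alpha}(E_0)\cap\ker\bar\lambda$ such that $S(\bP)=0$ and $\Theta(S(\Phi))=F^*\Phi$ for some spin diffeomorphism $F$ of class $C^3$. Its derivative at $\bP$ is the $L^2$ projection onto $\ker\bar\lambda$.
\end{lemma}
\begin{proof}
For a small vector field $X$ let $F_X$ be the lift of $x\mapsto\exp_xX(x)$ which is close to the identity. Let $N$ be the $L^2$ complement of $\ker\bar\lambda^*$; it contains the image of $\bar\lambda$. The map
$$(X,\Phi)\mapsto\bar\lambda\,\Theta^{-1}(F_X^*\Phi),\qquad(C^{3,\alpha}\cap N)\times C^5\to C^{1,\alpha}\cap N,$$
is $C^1$ near $(0,\bP)$. Its derivative in $X$ at that point is $\bar\lambda\bar\lambda^*$. This operator is elliptic and selfadjoint with kernel $\ker\bar\lambda^*$, so it is invertible on $N$. The implicit function theorem gives a zero $X(\Phi)$, and we set $S(\Phi)=\Theta^{-1}(F_{X(\Phi)}^*\Phi)$. Finally, $DS(\bP)v$ lies in $\ker\bar\lambda$ and differs from $v$ by an element of $\im\bar\lambda^*$.
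\end{proof}

\section{Initial data of small mean oscillation}
The next result uses only the structure of \eqref{system}.

\begin{prop}\label{bmo}
Let $\Omega\subset E$ be open and let $K\subset\Omega$ be a compact set containing the zero section. Assume \textup{(P1)} and \textup{(P2)}. There are a compact set $K'\subset\Omega$ and positive constants $T_0,\epsilon_0,C,C_k$ with the following property. Let $u_0$ be a smooth section of $K$ with $\|u_0\|_{\BMO}\leq\epsilon\leq\epsilon_0$. Then the solution $u(t)$ of \eqref{system} with $u(0)=u_0$ exists on $[0,T_0]$, takes values in $K'$, and satisfies
$$\|u(t)\|_{L^2}\leq C\epsilon,\qquad|\bar\nabla^ku(t)|\leq C_kt^{-k/2}.$$
\end{prop}
\begin{proof}
We add a heat equation with zero initial value on the complement of $E$ in $M\times\R^N$. Changing the connection preserves (P1) and (P2). So we may assume that $u$ is $\R^N$-valued and $\bar\nabla=d$.

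Choose $\sigma>0$ so that the closed $\sigma$-neighborhood $K'$ of $K$ lies in $\Omega$. On $K'$ the coefficient $A$ is Lipschitz, and $|B|\leq C(|u|+|p|+|p|^2)$. We will choose small numbers $r_0,\tau,\eta,\epsilon_0$ in this order, with $\epsilon_0\leq\eta$, and put $T_0=\tau r_0^2$. Constants denoted by $C$ do not depend on $\tau$, $\eta$ or $\epsilon$.

Let $a_{x,r}$ be the mean of $u_0$ over $B_r(x)$. Some value of $u_0$ on this ball lies within $\epsilon$ of $a_{x,r}$, so $(x,a_{x,r})$ lies within $r+\epsilon$ of $K$. Comparing means over dyadic balls gives $|a_{x,r}|\leq C\epsilon(1+|\log r|)$. In particular $r|a_{x,r}|\leq C\epsilon$.

The system is parabolic in the sense of Petrovskii, so a smooth solution exists for a short time. For $T\leq T_0$ in the interval of existence, define
$$Y(T)=\sup r^{-n}\Big(\int_{B_r(x)}|u(t)-u_0|^2+\int_0^t\!\!\int_{B_r(x)}|du|^2\Big).$$
The supremum is over $x\in M$, $0<r\leq r_0$ and $0\leq t\leq\min(T,\tau r^2)$. Since $u$ is smooth, $Y$ is continuous and $Y(0)=0$. Hence for small $T$ we have
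\begin{equation}\label{H}
u\in K'\ \text{ and }\ \sqrt t\,|du|\leq1\ \text{ on }M\times[0,T],\qquad Y:=Y(T)\leq\eta^2.
\end{equation}
We show that \eqref{H} implies the same statements with strict inequalities and with $u$ in the interior of $K'$.

\emph{Step 1: pointwise estimates.} Rescale $B_{2\sqrt t}(y)\times[t/2,t]$ parabolically to unit size. By \eqref{H}, the rescaled $u$, $du$ and $B$ are bounded. Testing the equation with a mollifier of width $\delta$ gives $|u(z,s)-u(z,s')|\leq C\delta+C|s-s'|/\delta$, so $u$ is Hölder continuous in time. Thus $\partial_tu-A^{ij}\partial_i\partial_ju$ is bounded and its coefficients are Hölder continuous. The interior $L^p$ and Schauder estimates for linear parabolic systems \cite{Sol} now give
\begin{equation}\label{higher}
|\bar\nabla^ku|\leq C_kt^{-k/2}\quad\text{on }M\times(0,T].
\end{equation}
In particular the solution can be continued as long as \eqref{H} holds.

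Put $\rho=\sqrt{t/\tau}\leq r_0$. The definition of $Y$ gives
$$t^{-n/2}\int_{B_{\sqrt t}(y)}|u(t)-a_{y,\rho}|^2\leq C\tau^{-n/2}\eta^2.$$
Interpolating this with \eqref{higher} for $k\leq2$, we obtain
\begin{equation}\label{pointwise}
|u(y,t)-a_{y,\rho}|+\sqrt t\,|du(y,t)|\leq\omega,
\end{equation}
where $\omega=\omega(\tau,\eta)$ tends to $0$ as $\eta\to0$ for fixed $\tau$. This improves the first two statements in \eqref{H} once $\omega<1$ and $\omega+r_0+\epsilon_0<\sigma$.

\emph{Step 2: a local energy inequality.} Fix $x,r,t$ as in the definition of $Y$. Put $a=a_{x,2r}$ and $v=u-a$. We may assume $(x,a)\in K'$. Work in normal coordinates at $x$, and let $A_0$ and $G_0$ be the values of $A$ and $G$ at $(x,a)$. Let $\chi$ be a cutoff function supported in $B_{2r}(x)$, equal to $1$ on $B_r(x)$, with $|d\chi|\leq2/r$. Plancherel's theorem for $\chi v$ and (P1) give
$$\int\chi^2G_0(A_0^{ij}\partial_jv,\partial_iv)\geq c\int\chi^2|du|^2-Cr^{-2}\int_{B_{2r}}|v|^2.$$
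On $B_{2r}$ we have $|A-A_0|\leq C(r+|v|)$ and
$$|v||B|\leq C|v|\big(|a|+|v|+|du|+|du|^2\big),\qquad|v||a|\leq r^{-2}|v|^2+C\epsilon^2.$$
We test the equation with $\chi^2G_0v$. If $r_0$ is small, the term $Cr\chi^2|du|^2$ can be absorbed, and Young's inequality yields
$$\frac d{ds}\int\chi^2G_0(v,v)+c\int\chi^2|du|^2\leq C\int_{B_{2r}}\big(r^{-2}|v|^2+|v||du|^2+\epsilon^2\big).$$
Covering $B_{2r}$ by boundedly many balls of radius $r$ shows $\int_{B_{2r}}|v(s)|^2\leq C(Y+\epsilon^2)r^n$ for $s\leq t$. We integrate over $[0,t]$ and use $t\leq\tau r^2$ to get
\begin{equation}\label{energy}
r^{-n}\Big(\int_{B_r}|u(t)-u_0|^2+\int_0^t\!\!\int_{B_r}|du|^2\Big)\leq C\big(\epsilon^2+\tau Y+r^{-n}I\big),
\end{equation}
where $I=\int_0^t\int_{B_{2r}}|v||du|^2$.

\emph{Step 3: the cubic term.} The function $v$ is bounded but need not be small. For $(y,s)\in B_{2r}(x)\times(0,t]$ put $\rho=\sqrt{s/\tau}\leq r$. Call $(y,s)$ \emph{bad} if $|a_{y,\rho}-a|>\sqrt\epsilon$. At all other points $|v|\leq\omega+\sqrt\epsilon$ by \eqref{pointwise}. These points contribute at most $C(\omega+\sqrt\epsilon)Yr^n$ to $I$.

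At a bad point, the mean of $|u_0-a|$ over $B_\rho(y)$ exceeds $\sqrt\epsilon$. By Vitali's lemma there are disjoint balls $B_{\rho_i}(y_i)$ of this kind such that every other one, $B_\rho(y)$, meets some $B_{\rho_i}(y_i)$ with $\rho\leq2\rho_i$. The bad set is therefore covered by the cylinders
$$B_{3\rho_i}(y_i)\times[0,\min(t,4\tau\rho_i^2)].$$
By disjointness,
$$\sum_i\rho_i^n\leq C\epsilon^{-1/2}\int_{B_{3r}(x)}|u_0-a|\leq C\sqrt\epsilon\,r^n.$$
Cover $B_{3\rho_i}(y_i)$ by boundedly many balls of radius $\min(2\rho_i,r)$. This shows that the integral of $|du|^2$ over the $i$-th cylinder is at most $CY\rho_i^n$. Since $|v|\leq C$, the bad points contribute at most $C\sqrt\epsilon\,Yr^n$ to $I$.

Taking the supremum in \eqref{energy} now gives
$$Y\leq C\epsilon^2+C(\tau+\omega+\sqrt\epsilon)Y.$$
Choose $\tau$, then $\eta$, then $\epsilon_0$ so that the coefficient of $Y$ on the right is at most $\frac12$ and $2C\epsilon_0^2<\eta^2$. Then $Y\leq2C\epsilon^2<\eta^2$. By continuity the solution exists and satisfies \eqref{H} up to $T_0$. The $L^2$ bound follows from $Y\leq2C\epsilon^2$ by covering $M$ with balls of radius $r_0$.
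\end{proof}

\begin{cor}\label{smoothing}
For every $\Lambda>1$ there are positive constants $t_0,\epsilon_0,C_k$ with the following property. If $\epsilon\leq\epsilon_0$ and $\Phi_0\in\mc U(\Lambda,\epsilon)$, then the normalized flow exists on $[0,2t_0]$. For each $t\in[t_0,2t_0]$ there is a spin diffeomorphism $F$ with
$$\|F^*\Phi_t-\bP\|_{C^k}\leq C_k\sqrt\epsilon\quad\text{for all }k.$$
\end{cor}
\begin{proof}
Apply proposition \ref{bmo} to \eqref{gauged}, with $K=\{\Lambda^{-1}\bar g\leq g\leq\Lambda\bar g,\ |\varphi|=1\}$. Call the solution $\tilde\Phi_s$. Interpolation gives $\|\tilde\Phi_s-\bP\|_{C^k}\leq C_k\sqrt\epsilon$ for $s\in[T_0/4,T_0]$. The $L^2$ bound and $u\in K'$ give
$$c(s):=\big(V(\Phi_0)/V(\tilde\Phi_s)\big)^{2/n}=1+O(\epsilon)\quad\text{on }[0,T_0].$$
By \eqref{rescale}, the normalized flow at time $\int_0^sc$ equals $c(s)\tilde\Phi_s$ up to a spin diffeomorphism. Take $t_0=T_0/3$ and decrease $\epsilon_0$.
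\end{proof}

\section{The Łojasiewicz inequality and estimates for the gradient}
Let $\mc H$ be the Hessian of $\hE$ at $\bP$, viewed as an operator on $\Gamma(E_0)$. The next proof is the reduction of Simon \cite{LSimon}. The integrable case follows Adams and Simon \cite{AS}.

\begin{prop}\label{loj}
There are $\theta\in(0,\frac12]$ and $C>0$ such that, for all $\Phi$ in a $C^5$ neighborhood of $\bP$,
\begin{equation}\label{LS}
|\hE(\Phi)-\hE(\bP)|^{1-\theta}\leq C\|\mathring Q(\Phi)\|_{L^2(\Phi)}.
\end{equation}
If $\bP$ is integrable, one can take $\theta=\frac12$. If $\bP$ is integrable and $\mc H\geq0$, then $\bP$ is a volume constrained minimizer.
\end{prop}
\begin{proof}
Put $\mc F(v)=\hE(\Theta(v))+\frac12\|\bar\lambda v\|^2_{L^2}$, and let $\mc M$ be its gradient for the $L^2$ product of $\bar g$. Both $\mc F$ and $\mc M:C^{2,\alpha}\to C^{\alpha}$ are analytic near $0$. For $v=S(\Phi)$ we have
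$$\mc F(v)=\hE(\Phi),\qquad\|\mc M(v)\|_{L^2}\leq C\|\mathring Q(\Phi)\|_{L^2(\Phi)}.$$
So it suffices to prove the corresponding statements for $\mc F$.

The operator $L=D\mc M(0)=\mc H+\bar\lambda^*\bar\lambda$ is selfadjoint. By lemma \ref{symbol} it is strongly elliptic, up to a smoothing term of finite rank. Invariance gives $\mc H\bar\lambda^*=0$ and $\bar\lambda\mc H=0$, hence $\ker L=\ker\mc H\cap\ker\bar\lambda$. Let $\Pi$ be the $L^2$ projection onto $\ker L$. Then $\mc M+\Pi$ has an analytic local inverse $\mc G:C^\alpha\to C^{2,\alpha}$. Put $f=\mc F\circ\mc G|_{\ker L}$.

For small $v$ let $z=\Pi v$ and $v'=\mc G(z)$. Then
$$(\mc M+\Pi)(v)-(\mc M+\Pi)(v')=\mc M(v).$$
The operator $L+\Pi:H^2\to L^2$ is invertible, and $D\mc M(w)\to L$ as operators $H^2\to L^2$ when $w\to0$ in $C^2$. It follows that $\|v-v'\|_{H^2}\leq C\|\mc M(v)\|_{L^2}$. Hence $\|\mc M\|_{L^2}\leq C\|\mc M(v)\|_{L^2}$ on the segment from $v$ to $v'$, and
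$$|\mc F(v)-f(z)|\leq C\|\mc M(v)\|^2_{L^2},\qquad|df(z)|\leq C\|\mc M(v)\|_{L^2}.$$
The finite dimensional Łojasiewicz inequality $|f(z)-f(0)|^{1-\theta}\leq C|df(z)|$ now gives \eqref{LS}. Note also that
\begin{equation}\label{determined}
\mc M(v)=0\quad\Longrightarrow\quad v=\mc G(\Pi v).
\end{equation}

Suppose $\bP$ is integrable, and let $w\in\ker L$. Take a curve $\Phi_s$ of critical points with initial velocity $w$. By lemma \ref{slice} and \eqref{determined}, $z_s=\Pi S(\Phi_s)=sw+o(s)$ is a curve of critical points of $f$. If $f_p$ were the lowest nonzero homogeneous part of $f-f(0)$, we would get $df_p(w)=0$ for all $w$, which is impossible. So $f$ is constant, and \eqref{LS} holds with $\theta=\frac12$.

Suppose in addition that $\mc H\geq0$. We have $\mc M(v')=z-\Pi v'\in\ker L$. Since $df(z)=0$, this element is orthogonal to $\Pi D\mc G(z)(\ker L)$, which is all of $\ker L$ for small $z$. Therefore $\mc M(v')=0$ and $v-v'\perp\ker L$. On the complement of its kernel, $L$ is coercive in $H^1$. The second derivative of $\mc F$, as a form on $H^1$, depends continuously on the base point in $C^1$. Taylor's formula at $v'$ gives $\mc F(v)\geq\mc F(v')=\mc F(0)$.
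\end{proof}

Inequality \eqref{LS} controls the gradient only in $L^2$. The next lemma improves this without any choice of gauge.

\begin{lemma}\label{gradient}
Let $\mc K\subset\mc N$ be compact in the $C^\infty$ topology and let $t_0>0$. Let $\Phi_t$, $t\in[a,a+t_0]$, be a normalized flow such that each $\Phi_t$ lies in $\mc K$ up to a spin diffeomorphism. Then $W_t=\mathring Q(\Phi_t)$ satisfies
$$\|W_{a+t_0}\|_{C^k(\Phi_{a+t_0})}\leq C(k,\mc K,t_0)\,\|W_a\|_{L^2(\Phi_a)}.$$
\end{lemma}
\begin{proof}
Let $D_t$ denote the time derivative, taken on spinors with the Bourguignon--Gauduchon connection. Then $D_tW=D\mathring Q(\Phi_t)W$. Since $\lambda_{\Phi_t}W_t=0$, we also have
$$D_tW=\big(D\mathring Q(\Phi_t)-\lambda^*_{\Phi_t}\lambda_{\Phi_t}\big)W=-\mc A_{\Phi_t}W+d\mu(W)\,(g_t,0).$$
Here $\mc A_\Phi$ is a second order differential operator which is natural in $\Phi$. Its symbol is the positive one of lemma \ref{symbol}. Moreover $|d\mu(W)|\leq C\|W\|_{L^2}$.

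Put $y_j=\|W_t\|^2_{H^j(\Phi_t)}$. Gårding's inequality holds for $\mc A_\Phi$ uniformly on $\mc K$, hence by naturality for all $\Phi_t$. The time derivative of the norm itself contributes at most $C_jy_j$, because all covariant derivatives of $\partial_tg_t$ are bounded. Thus
$$y_j'\leq-c_jy_{j+1}+C_jy_j.$$
Choose $b_0=1$ and $b_{j+1}=c_jb_j/(j+1)$. Then $y=\sum_{j\leq m}b_j(t-a)^jy_j$ satisfies $y'\leq Cy$. Hence $y_m(a+t_0)\leq Cy_0(a)$. The Sobolev inequality, which is also uniform on $\mc K$, finishes the proof.
\end{proof}

\section{Smooth convergence}\label{s:conv}
We first treat smooth neighborhoods. Here we also show that the whole trajectory stays close to $\bP$.

\begin{thm}\label{smooth}
Let $\bP$ be a volume constrained minimizer and let $\mc V$ be a $C^\infty$ neighborhood of $\bP$. If $\Phi_0$ is sufficiently close to $\bP$ in $C^\infty$, then the normalized flow exists for all time and stays in $\mc V$. It converges smoothly to a volume constrained critical point $\Phi_\infty\in\mc V$ with $\hE(\Phi_\infty)=\hE(\bP)$. In every $C^k$ norm the speed is $O(t^{-\theta/(1-2\theta)})$ if $\theta<\frac12$ in \eqref{LS}, and exponential if $\theta=\frac12$.

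If $\bP$ is a critical point of $\mc E$, the same holds for the unnormalized flow, with exponential speed.
\end{thm}
\begin{proof}
Take $t_0$ and $C_k$ from corollary \ref{smoothing} with $\Lambda=2$. Fix $\epsilon\leq\epsilon_0$ so small that
$$\mc K=\{\Phi\in\mc N:\|\Phi-\bP\|_{C^k}\leq C_k\sqrt\epsilon\text{ for all }k\}$$
is compact and that both \eqref{LS} and $\hE\geq\hE(\bP)$ hold on $\mc K$. Fix $\delta>0$ such that the $C^0$ ball of radius $\delta$ about $\bP$ lies in $\mc U(2,\epsilon)$.

Let $[0,T)$ be the maximal interval on which the flow exists and $\|u(t)\|_{C^0}<\delta$. By continuous dependence we may assume $T>2t_0$, and $u(t)\to0$ smoothly, uniformly on $[0,2t_0]$, as $\Phi_0\to\bP$. We apply corollary \ref{smoothing} at every time before $T$. It shows that the flow extends beyond $T$ if $T$ is finite. It also shows that $\Phi_t$ lies in $\mc K$ up to a spin diffeomorphism for $t\in[t_0,T)$.

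Put $e(t)=\hE(\Phi_t)-\hE(\bP)$ and $W_t=\mathring Q(\Phi_t)$. Then $e'=-V^{-(n-2)/n}\|W\|^2_{L^2}$, and $e\geq0$ on $[t_0,T)$. If $e$ vanishes at some such time, the flow is constant from then on. While $e>0$, \eqref{LS} gives $-(e^\theta)'\geq c\|W\|_{L^2}$. Together with lemma \ref{gradient} this yields, for $2t_0\leq t<T$,
\begin{equation}\label{length}
\int_t^T\|W_s\|_{C^k(\Phi_s)}\,ds\leq C_k'\,e(t-t_0)^\theta\leq C_k'\,e(0)^\theta.
\end{equation}
We have $\partial_tu=J(u)^{-1}W$, so $\|\partial_tu\|_{C^0}\leq C\|W\|_{C^0(\Phi_t)}$. For $\Phi_0$ close to $\bP$, \eqref{length} therefore gives $\|u\|_{C^0}\leq\delta/2$ on $[0,T)$. Hence $T=\infty$.

The connections of $\Phi_t$ and $\bP$ differ by an expression which is affine in $\bar\nabla u$. So for $k\geq1$,
$$\|\partial_tu\|_{C^k}\leq C\,(1+\|u\|_{C^k})\,\|W\|_{C^k(\Phi_t)},$$
where $C$ depends on a bound for $\|u\|_{C^{k-1}}$. By \eqref{length}, Grönwall's lemma and induction on $k$, the norm $\|u(t)\|_{C^k}$ is bounded in $t$, and its supremum tends to $0$ as $\Phi_0\to\bP$. It follows that $\Phi_t$ converges smoothly, with
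$$\|\Phi_t-\Phi_\infty\|_{C^k}\leq C_k''\,e(t-t_0)^\theta.$$
By \eqref{length} we have $\mathring Q(\Phi_\infty)=0$, and then $e(t)\to0$ by \eqref{LS}. The rates follow by integrating $e'\leq-ce^{2-2\theta}$ on $[t_0,\infty)$.

Now let $\bP$ be a critical point of $\mc E$. It is an absolute minimizer of $\hE$. By \cite[Section 5]{AKWW} the functional $\mc E$ is Morse--Bott, that is, its critical set is a manifold whose tangent space is the kernel of the Hessian. So $\bP$ is integrable and $\theta=\frac12$. Thus $\mu(\Phi_t)\leq Ce(t)\leq Ce(0)\exp(-ct)$. The function $c(t)=\exp(-\int_0^t\mu)$ therefore converges exponentially to a positive limit, and it tends to $1$ uniformly as $\Phi_0\to\bP$. Rescaling by $c(t)$ as in \eqref{rescale} gives the unnormalized flow, and the last claim follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{C}]
Assume (a), and let $\Phi_0\in\mc U(\Lambda,\epsilon)$ with $\epsilon$ small. By corollary \ref{smoothing} the normalized flow exists up to a time $t_0$, at which some $F^*\Phi_{t_0}$ is as close to $\bP$ in $C^\infty$ as we wish. Theorem \ref{smooth} applies to the flow $F^*\Phi_{t_0+t}$. Since $F$ is smooth and independent of $t$, we obtain (b) and the stated rates. Choose $\mc V$ open with $\hE\geq\hE(\bP)$ on $\mc V$. Then the limit is itself a local minimizer.

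Assume (b), and choose $\mc V$ so that \eqref{LS} holds on it. All volume constrained critical points in $\mc V$ then have the value $\hE(\bP)$. Since $\hE$ does not increase along the flow, $\hE\geq\hE(\bP)$ on $\mc U(\Lambda,\epsilon)$. This set is a $C^\infty$ neighborhood of $\bP$.
\end{proof}

\begin{proof}[Proof of theorem \ref{A}]
By corollary \ref{smoothing} and \eqref{rescale}, the spinor flow reaches in finite time a pair which, up to scaling and a spin diffeomorphism, is as close to $\bP$ in $C^\infty$ as we wish. Now apply the last part of theorem \ref{smooth}. The limit has energy zero.
\end{proof}

\section{Stability of Killing spinors}
Let $D$ be the Dirac operator and $P_X\varphi=\nabla_X\varphi+\frac1nX\cdot D\varphi$ the twistor operator. The latter is the projection of $\nabla\varphi$ to the kernel of Clifford multiplication. From $|P\varphi|^2=|\nabla\varphi|^2-\frac1n|D\varphi|^2$ and the Lichnerowicz formula we get, on $\mc N$,
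\begin{equation}\label{twistor}
2(n-1)\mc E(g,\varphi)=n\|P\varphi\|^2_{L^2}+\frac14\int_M\scal_g\vol_g.
\end{equation}
Hence an Einstein metric with a twistor spinor of length one is a volume constrained critical point. We use three facts from \cite[Chapters 1 and 2]{BFGK}.
\begin{itemize}
\item A Killing spinor with $\nu=\pm\frac12$ forces $\Ric=(n-1)g$.
\item If $\chi$ is a twistor spinor for $g$, then $e^{f/2}\chi$ is one for $e^{2f}g$.
\item A metric carrying a twistor spinor of length one is Einstein.
\end{itemize}

\begin{proof}[Proof of theorem \ref{D}]
We drop the bars and write $\nabla_i=\nabla_{e_i}$. The Hessian $\mc H$ annihilates $\im\bar\lambda^*$ and $(g,0)$. Modulo these, the York decomposition writes any variation as
$$v=(h+2fg,\psi),\qquad\tr h=0,\quad\dv h=0,\quad\int_Mf=0.$$
By the Lichnerowicz--Obata theorem the first positive eigenvalue of the Laplacian is at least $n$, and an eigenfunction $f_1$ for $n$ satisfies $2f_1g=-\mc L_{\grad f_1}g$. So we may also assume that $f$ is orthogonal to all such eigenfunctions. Then $\int(|df|^2-nf^2)>0$ unless $f=0$.

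Let $\dot P$ be the derivative of $P\varphi$ in the direction $v$. We insert the second variation of the normalized total scalar curvature \cite[Theorem 4.60]{Besse} into \eqref{twistor} and find
\begin{equation}\label{hess}
\begin{split}
2(n-1)V^{\frac{n-2}n}(\mc Hv,v)={}&2n\|\dot P\|^2-\tfrac18(\Delta_Eh,h)\\
&+\tfrac{(n-1)(n-2)}2\int_M(|df|^2-nf^2).
\end{split}
\end{equation}

\emph{Step 1: the term $\dot P$.} Following M.~Wang \cite{MWang}, we introduce the spinor valued $1$-forms
$$\Psi_h(X)=h(X)\cdot\varphi,\qquad T_h(X)=\sum_ie_i\cdot(\nabla_ih)(X)\cdot\varphi.$$
The map $h\mapsto\Psi_h$ is isometric. The form $X\mapsto\nabla_X\varphi-\nu X\cdot\varphi$ vanishes at $\bP$, and its projection to the kernel of Clifford multiplication is $P\varphi$. So $\dot P$ is the projection of its derivative. By \eqref{var}, the part $(2fg,\psi)$ of $v$ contributes $P(\psi-\frac12f\varphi)$ to $\dot P$. The part $(h,0)$ contributes the projection of $Z=\frac14(T_h-2\nu\Psi_h)$.

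Since $\tr h=0$ and $\dv h=0$, both $\Psi_h$ and $T_h$ lie in the kernel of Clifford multiplication, and $\nabla^*\Psi_h=0$. Commuting derivatives gives
\begin{equation}\label{commute}
\sum_k\nabla_k\nabla_ih_{kj}=\big((n-1)h-\mathring Rh\big)_{ij},
\end{equation}
which is symmetric and trace free. Therefore
$$-\nabla^*T_h=\sum_{i,j,k}(\nabla_k\nabla_ih_{kj})\,e_ie_j\cdot\varphi+\nu\sum_{i,j,k}(\nabla_ih_{kj})\,e_ie_je_k\cdot\varphi=0.$$
So $Z$ is its own projection, and $(Z,P\chi)=(\nabla^*Z,\chi)=0$ for every spinor $\chi$. We conclude that
$$\|\dot P\|^2=\|Z\|^2+\|P(\psi-\tfrac12f\varphi)\|^2.$$

\emph{Step 2: the terms containing $h$.} Let $\mc D$ be the Dirac operator on $\Sigma_gM\otimes T^*M$. We use the identity
\begin{equation}\label{square}
(\mc D-\nu)^2\Psi_h=\Psi_{\Delta_Eh}+\tfrac14(n-1)^2\Psi_h.
\end{equation}
It is known, see \cite{MWang} and \cite[Section 5]{CLWang}; we check it in our conventions. We have $\sum_ke_k\beta e_k=(n-2)\beta$ for $1$-forms $\beta$, and $\sum_ke_k\beta e_k=-(n-4)\beta$ for $2$-forms. Hence $\mc D\Psi_h=T_h+(n-2)\nu\Psi_h$, and
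$$\mc DT_h(X)+(n-4)\nu T_h(X)=(\nabla^*\nabla h)(X)\cdot\varphi+\tfrac12\sum_{k,i}e_ke_i\cdot\big(R_{ki}(hX)-h(R_{ki}X)\big)\cdot\varphi.$$
The first curvature term is $\Ric(hX)\cdot\varphi=(n-1)\Psi_h(X)$. The second is $-2\sum_lR_{X,e_l}(h(e_l)\cdot\varphi)$. Since $R_{X,Y}\varphi=\frac14(YX-XY)\cdot\varphi$, it equals $-2\Psi_{\mathring Rh}(X)-\Psi_h(X)$. Altogether,
$$(\mc D+(n-4)\nu)(\mc D-(n-2)\nu)\Psi_h=\Psi_{\Delta_Eh}+(n-2)\Psi_h,$$
which is \eqref{square}.

Now $Z=\frac14(\mc D-n\nu)\Psi_h$. By \eqref{square}, the terms of \eqref{hess} containing $h$ add up to
$$\tfrac{n-1}8\big(q(\mc D-\nu)\Psi_h,\Psi_h\big),\qquad q(x)=\big(x-(n-1)\nu\big)\big(x-(n+1)\nu\big).$$
Expand $\Psi_h$ in eigensections of $\mc D-\nu$. By \eqref{square}, each eigenvalue $x$ which occurs has the property that $x^2-\frac14(n-1)^2$ is an eigenvalue of $\Delta_E$ on trace free, divergence free tensors. If $q(x)\leq0$, then $n-1\leq2|x|\leq n+1$, and that eigenvalue lies in $[0,n]$. This is excluded. So the terms containing $h$ have positive sum unless $h=0$.

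\emph{Step 3: integrability.} Let $\mc Z$ be the space of twistor spinors $\psi$ with $\langle\psi,\varphi\rangle\equiv0$. We have shown that $\mc H\geq0$ and
\begin{equation}\label{kernel}
\ker\mc H\subset\im\bar\lambda^*+\R(g,0)+\{(0,\psi):\psi\in\mc Z\}.
\end{equation}
For $b\in\R$ and $\psi\in\mc Z$ put $\chi=\varphi+\psi$, so that $|\chi|^2=1+|\psi|^2$. The pair
$$\Phi_{b,\psi}=\big(e^b|\chi|^{-4}g,\ \chi/|\chi|\big)$$
has a twistor spinor of length one. Its metric is therefore Einstein, and the pair is a critical point of $\hE$. The derivative of this family at the origin is $(b,\psi)\mapsto(bg,\psi)$. Combining it with flows of vector fields, we see from \eqref{kernel} that $\bP$ is integrable. By proposition \ref{loj} it is a volume constrained minimizer, so theorem \ref{C} applies.

To identify the limit, note that $(b,\psi)\mapsto\Pi S(\Phi_{b,\psi})\in\ker L$ is a submersion at the origin, by \eqref{kernel} and lemma \ref{slice}. By \eqref{determined}, every critical point of $\hE$ close to $\bP$ then agrees with some $\Phi_{b,\psi}$ up to a spin diffeomorphism.

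\emph{Step 4: the sphere.} Here $\mathring Rh=-h$, and \eqref{commute} gives
$$0\leq\tfrac13\|\nabla_ih_{jk}+\nabla_jh_{ki}+\nabla_kh_{ij}\|^2=\|\nabla h\|^2-2n\|h\|^2.$$
So $\Delta_E\geq2n+2>n$. The limit metric is Einstein and conformally flat, hence round.

A twistor spinor on the unit sphere is a sum $\chi_++\chi_-$ of Killing spinors with Killing numbers $\pm\frac12$. The function $w=\langle\chi_+,\chi_-\rangle$ satisfies $dw(X)=\langle X\cdot\chi_+,\chi_-\rangle$ and $\nabla^2w=-wg$. If the length of the spinor is constant, then $w$ is constant and so $w=0$. For $n=3$ and $\chi_+\neq0$, the spinors $\chi_+$ and $X\cdot\chi_+$ span each fibre over $\R$. Hence $\chi_+=0$ or $\chi_-=0$.
\end{proof}

\section{Failure of stability below the critical exponent}
We insert topologically nontrivial bubbles of small energy, an idea familiar from the harmonic map flow \cite{CD}. For $n\geq4$ the unit spinors over a point form a sphere of dimension larger than $n$, so we have to use a family of bubbles.

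\begin{proof}[Proof of theorem \ref{B}]
Let $m=2^{[n/2]}$. The spinor bundle of $(T^n,\bar g)$ is $T^n\times\C^m$, and $\bar\varphi$ is constant. Let $N=T^{2m-1-n}$, which is a point if $n=3$. Choose a smooth map $\beta:N\times\R^n\to S^{2m-1}$ of degree one which equals $\bar\varphi$ for $|x|\geq\frac14$. For $0<\rho<1$ and $y\in N$, the formula $\varphi_{y,\rho}(x)=\beta(y,x/\rho)$ defines a unit spinor on $T^n$, and
$$\|\varphi_{y,\rho}-\bar\varphi\|_{W^{1,p}}\leq C\rho^{n/p-1}$$
uniformly in $y$. It suffices to find, for each $\rho$, one $y$ for which the flow starting at $(\bar g,\varphi_{y,\rho})$ does not converge smoothly to a critical point.

Suppose that for some $\rho$ all these flows $\Phi_{y,t}=(g_{y,t},\varphi_{y,t})$ converge. The map $(y,t)\mapsto\Phi_{y,t}$ is continuous on $N\times[0,\infty)$. It is also continuous at $(y,\infty)$, by theorem \ref{smooth} applied to the critical point $\Phi_{y,\infty}$. Hence the maps
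$$\chi_t:N\times T^n\to S^{2m-1},\qquad\chi_t(y,x)=\hat B^{g_{y,t}}_{\bar g}\varphi_{y,t}(x),\qquad t\in[0,\infty],$$
are homotopic, and $\chi_\infty$ has degree one.

The metric $g_{y,\infty}$ is Ricci flat and $b_1(T^n)=n$. By Bochner's theorem it has a parallel frame. The holonomy of its spinor bundle is then contained in $\{\pm1\}$, and it is trivial because there is a parallel spinor. So parallel transport from $0$ to $x$, read through $\hat B$, defines a continuous map $U:N\times T^n\to\mathrm U(m)$ with
$$\chi_\infty(y,x)=U(y,x)\chi_\infty(y,0).$$
Since $\dim N<2m-1$, the map $\chi_\infty(\cdot,0)$ is homotopic to the constant $\bar\varphi$. Thus $U\bar\varphi$ has degree one.

Let $n\geq4$, so that $m\geq4$. Use $U$ as a clutching function to define a complex vector bundle of rank $m$ over $S^1\times N\times T^n=T^{2m}$. Its Euler number is $\int c_m=\pm\deg(U\bar\varphi)=\pm1$. The bundle is trivial on $\{\mathrm{pt}\}\times N\times T^n$. So its Chern classes are multiples of the generator of $H^1(S^1)$, and their products vanish. Hence $\int\operatorname{ch}=\pm1/(m-1)!$. But on a torus this number is the index of a twisted Dirac operator, and so is an integer. This is a contradiction.

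Let $n=3$. Integrating the parallel $1$-forms of $g_\infty$ which are cohomologous to $dx^1,dx^2,dx^3$ gives a diffeomorphism $f$ of $T^3$. It is homotopic to the identity, and $g_\infty=f^*g_1$ for a metric $g_1$ with constant coefficients. By Waldhausen's theorem \cite{Wal}, homotopic diffeomorphisms of $T^3$ are isotopic. So $g_\infty$ is joined to $\bar g$ by a path of metrics with parallel frames. The spinor holonomy stays trivial along this path. Hence $U$ is homotopic to a constant and $\deg(U\bar\varphi)=0$, again a contradiction.
\end{proof}

\end{document}
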